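# The separation problem for low quantifier alternation over regular predicates and over traces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two languages are separable in a logic if some sentence holds on the first and fails on the second. For the low levels of the quantifier alternation hierarchy, algorithms are known for particular families of signatures. We prove that separation of regular languages by $\Sigma_1$, $\mathcal B\Sigma_1$ and $\Sigma_2$ sentences is decidable for every finite signature of MSO-definable predicates that contains the order. Without the order, the first two problems are undecidable. We then consider Mazurkiewicz traces with their causal partial order. There, we decide separation by $\mathcal B\Sigma_1$ sentences, and definability in $\mathcal B\Sigma_1$, $\Sigma_2$ and $\Delta_2$.

## 1. Introduction

**The separation problem.** A sentence *separates* a language $L_1$ from a language $L_2$ if it holds on every word of $L_1$ and on no word of $L_2$. The separation problem for a logic asks whether such a sentence exists for two given regular languages. When $L_2$ is the complement of $L_1$, this is the definability problem.

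For fragments of first-order logic, the answer depends on the available predicates. With the order alone, Boolean combinations of existential sentences ($\mathcal B\Sigma_1$) define the piecewise testable languages, for which Simon gave a decidable characterization [16]. Pin and Weil characterized $\Sigma_2$ and $\Delta_2$ [9]. Further predicates have been added one family at a time.

The choice of predicates matters particularly for Mazurkiewicz traces, the standard model of concurrent executions. A trace can be viewed as a dependence graph or as a partial order. Several characterizations extend from words to dependence graphs [4, 7]. However, Diekert, Horsch and Kufleitner showed that the alternation levels become more expressive when the partial order is used [4].

This leads to two questions, both open to our knowledge:

1. Is separation at the low levels decidable for *every* finite signature of regular predicates containing the order?
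2. Can one decide definability in $\mathcal B\Sigma_1$, $\Sigma_2$ and $\Delta_2$ over traces with the partial order?

**Earlier approaches.** Separation is known to be decidable in the following cases, among others:

- (i) $\mathcal B\Sigma_1$ with the order alone [1], in polynomial time [3, 11];
- (ii) signatures obtained by adding the successor, through transfer theorems [19, 13];
- (iii) $\mathcal B\Sigma_1$ when embedding is a well-quasi-order, under effectiveness assumptions [5, 20];
- (iv) $\mathcal B\Sigma_1$ [14] and $\Sigma_2$ [10] for the signature that tests all prefixes, infixes and suffixes for membership in a finite Boolean algebra of regular languages closed under quotients.

Case (iv) is the closest to this paper, and it includes the levels $\mathcal B\Sigma_2(<)$ and $\Sigma_3(<)$. Its proofs use the fact that the predicates reveal the whole image of an infix in a finite monoid. An arbitrary predicate reveals only part of this image. The resulting equivalences need not be congruences, and embedding need not be a well-quasi-order. Enlarging the signature to one of type (iv) changes the logic, and hence the problem.

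We answer the first question positively for $\Sigma_1$, $\mathcal B\Sigma_1$ and $\Sigma_2$, which contains case (iv). We also answer the second question positively. We do not study complexity, nor $\Sigma_2$-separation over traces.

The main argument records, in a finite monoid, how a partial map between two words acts on small sets of positions. For $\mathcal B\Sigma_1$, non-separability gives long alternating towers of embeddings. We cut a tower at finitely many positions and make the pieces homogeneous by Ramsey's theorem. This gives a fixed point equation, each step of which is a limitedness question for a distance automaton.

Several ingredients come from earlier work. Towers of subwords are used in [3]. A greatest fixed point for $\mathcal B\Sigma_1$ appears in [14], and a least fixed point based on factorization forests for $\Sigma_2$ appears in [10, 12]. Our last reduction for traces follows the proofs for words in [9, 12].

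**Organization of the paper.** Section 2 sets up the notation. Section 3 treats existential sentences, where the use of distance automata is easiest to see. Sections 4 and 5 give the algorithms for $\mathcal B\Sigma_1$ and $\Sigma_2$. Section 6 deals with traces. Two auxiliary proofs are in the appendix.

## 2. Preliminaries

**Signatures.** Let $A$ be a finite alphabet. A *regular predicate* of arity $p\ge0$ is a property of a word and $p$ of its positions, given by an MSO formula. A *regular signature* $\sigma$ is a finite set of regular predicates that includes the letter predicates. It is *ordered* if it contains $<$. Every word is a $\sigma$-structure on its set of positions.

A $\Sigma_1(\sigma)$ sentence is a positive Boolean combination of sentences $\exists\bar x\,\varphi$, with $\varphi$ quantifier-free. A $\Sigma_2(\sigma)$ sentence is a positive Boolean combination of sentences $\exists\bar x\,\forall\bar y\,\varphi$. Quantifier blocks may be empty. We write $\mathcal B\Sigma_1(\sigma)$ for the Boolean closure of $\Sigma_1(\sigma)$. A language is in $\Delta_2(\sigma)$ if both it and its complement are $\Sigma_2(\sigma)$-definable.

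An *embedding* from $u$ to $v$ is a partial map on positions that is an isomorphism between the induced substructures, nullary predicates included. We write $u\le_k v$ if every set of at most $k$ positions of $u$ is the domain of an embedding into $v$. We write $u\sim_kv$ if $u\le_kv\le_ku$. There are finitely many structures of size at most $k$, which gives two standard facts.

- **(F1)** $L_1$ is not $\Sigma_1(\sigma)$-separable from $L_2$ if and only if, for every $k$, there are $u\in L_1$ and $v\in L_2$ with $u\le_kv$. The same holds for $\mathcal B\Sigma_1(\sigma)$ with $\sim_k$.
- **(F2)** In a long enough sequence $u_0\le_ku_1\le_k\cdots$, two consecutive words are $\sim_k$-equivalent.

**Skeletons.** Until the end of Section 5, we fix an ordered regular signature $\sigma$ of maximal arity $d$, and regular languages $L_1,L_2$.

*Cutting* a word $u$ at a set $X$ of $p$ positions means writing $u=u_0a_1u_1\cdots a_pu_p$, where the $a_\ell$ are the letters at $X$. Given a morphism $h:A^*\to M$, the *skeleton* of $X$ is
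$$\mathrm{sk}(u,X)=(h(u_0),a_1,h(u_1),\dots,a_p,h(u_p)).$$
Its *length* is $p$.

We choose $h$ onto a finite monoid so that $h$ recognizes $L_1$ and $L_2$, and $\mathrm{sk}(u,X)$ determines the substructure induced on $X$. Such an $h$ is computable. Take automata for $L_1$, $L_2$ and the predicates, the latter reading words with marked positions. Then let $h(w)$ be the action of the unmarked word $w$ on all these automata.

A set $X$ is a *$k$-sample* of $u$ if every skeleton of $u$ of length at most $k$ is the skeleton of a subset of $X$. Every word has a $k$-sample of size at most $N(k)$, for a bound $N(k)$ independent of the word.

**Matches and profiles.** A *match* from $u$ to $v$ is an increasing, letter-preserving partial map on positions. A *link* is a pair of skeletons with the same sequence of letters. It is *faithful* if the two skeletons determine the same structure.

A *profile* is a set of links of length at most $d$ that contains exactly one link of length $0$. We denote this link of a profile $r$ by $(\mathrm{src}\,r,\mathrm{tgt}\,r)\in M^2$. A profile is *faithful* if all its links are. The profile of a match $f$ with domain $X$ is
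$$\mathrm{prof}(f)=\{(\mathrm{sk}(u,Y),\mathrm{sk}(v,f(Y))) : Y\subseteq X,\ |Y|\le d\}.$$
Thus the embeddings are exactly the matches with a faithful profile.

Skeletons are concatenated by multiplying the two adjacent elements of $M$, and links are concatenated componentwise. The product $rs$ of two profiles consists of all concatenations, of length at most $d$, of a link of $r$ with a link of $s$. Profiles form a finite monoid $\Pi$, whose product is monotone for inclusion. The profile of a concatenation of matches is the product of their profiles.

Let $\langle a\rangle$ be the profile of the identity on the word $a$, and let $\langle m,m'\rangle=\{(m,m')\}$. If the domain of a match has skeleton $(m_0,a_1,\dots,a_p,m_p)$ and its image has skeleton $(m'_0,a_1,\dots,a_p,m'_p)$, then its profile is
$$\langle m_0,m_0'\rangle\langle a_1\rangle\langle m_1,m_1'\rangle\cdots\langle a_p\rangle\langle m_p,m_p'\rangle.\tag{1}$$

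We write $u\xrightarrow{r}_kv$ if every set of at most $k$ positions of $u$ is the domain of a match to $v$ whose profile is contained in $r$. This implies $h(u)=\mathrm{src}\,r$ and $h(v)=\mathrm{tgt}\,r$. If $r$ is faithful, it also implies $u\le_kv$.

**Lemma 1.**

1. We have $a\xrightarrow{\langle a\rangle}_ka$. If $u\xrightarrow{r}_kv$ and $u'\xrightarrow{r'}_kv'$, then $uu'\xrightarrow{rr'}_kvv'$.
2. If the domain of a match $f$ from $u$ to $v$ is a $k$-sample of $u$, and $\mathrm{prof}(f)\subseteq r$, then $u\xrightarrow{r}_kv$.
3. Let $Y\subseteq X$, and cut $u$ at $Y$. If $X$ meets each factor in a $k$-sample of that factor, then $X$ is a $k$-sample of $u$.

*Proof.* For the first item, concatenate matches. For the second, send a given set of at most $k$ positions to a subset of the sample with the same skeleton, and then apply $f$. By (1), the profile obtained is that of a restriction of $f$. For the third, replace the part of a given set lying in each factor by a subset of $X$ with the same skeleton in that factor. ∎

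**Factorization forests.** Let $\varphi$ be a morphism into a finite monoid $S$. A factorization tree of a nonempty word has the letters of the word as its leaves. It is *Ramseyan* if every inner node either has two children, or has at least three children that all have the same idempotent image under $\varphi$. Simon's theorem [17], with the bound of [8], states that every nonempty word has a Ramseyan tree of height at most $3|S|$.

## 3. A warm-up: separation by existential sentences

We regard skeletons as words over the disjoint union of $M$ and $A$. A set $\mathcal K$ of skeletons is *viable* if, for every $k$, some word has all its skeletons of length at most $k$ in $\mathcal K$.

A *distance automaton* is a nondeterministic automaton whose transitions have cost $0$ or $1$. The cost of an accepted word is the least total cost of an accepting run. By Hashiguchi's theorem [6], one can decide whether the costs of the accepted words are bounded.

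**Lemma 2.** *One can decide whether a regular set of skeletons is viable.*

*Proof.* Build a distance automaton that reads $u$, guesses a set $X$ of positions, pays $1$ for each of them, and accepts if $\mathrm{sk}(u,X)\notin\mathcal K$. Then $\mathcal K$ is viable if and only if this automaton rejects some word or has unbounded costs. ∎

**Proposition 1.** *Separation by $\Sigma_1(\sigma)$ is decidable.*

*Proof.* Let $\mathcal K$ be the set of skeletons $(m_0,a_1,\dots,a_p,m_p)$ for which there are $m'_0,\dots,m'_p$ such that the profile (1) is faithful, with source in $h(L_1)$ and target in $h(L_2)$. An automaton with state set $\Pi$ can guess the $m'_\ell$ and check this, so $\mathcal K$ is regular.

If $L_1$ is not separable from $L_2$, then $\mathcal K$ is viable by (F1). Conversely, suppose that $\mathcal K$ is viable, and fix $k$. Take $u$ with all its skeletons of length at most $N(k)$ in $\mathcal K$. Then $u\in L_1$, and some $k$-sample of $u$ has its skeleton in $\mathcal K$. Choose words $v_\ell$ with $h(v_\ell)=m'_\ell$, and let $v=v_0a_1\cdots a_pv_p$. Then $v\in L_2$, and $u\le_kv$ by Lemma 1(2). So $L_1$ is not separable from $L_2$. We conclude by Lemma 2. ∎

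## 4. An algorithm for separation by Boolean combinations of existential sentences

**Theorem 1.** *Given an ordered regular signature $\sigma$ and two regular languages, one can decide whether they are $\mathcal B\Sigma_1(\sigma)$-separable.*

Every sentence effectively defines a regular language. So when a separator exists, it can be found by enumeration. Applying the theorem to a language and its complement gives the following.

**Corollary 1.** *One can decide whether a regular language is $\mathcal B\Sigma_1(\sigma)$-definable.*

We now define the fixed point used by the algorithm. A *type* is a pair $(r,s)$ of profiles with $\mathrm{tgt}\,r=\mathrm{src}\,s$ and $\mathrm{tgt}\,s=\mathrm{src}\,r$. It describes a sequence of matches whose profiles alternate between $r$ and $s$.

Let $\mathcal G$ be a set of types and $(r,s)$ a type. We let $\mathcal K(\mathcal G,r,s)$ be the set of skeletons $(m_0,a_1,\dots,a_p,m_p)$ for which there are $(s_0,r_0),\dots,(s_p,r_p)\in\mathcal G$ such that
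$$\langle m_0,\mathrm{src}\,s_0\rangle\langle a_1\rangle\cdots\langle a_p\rangle\langle m_p,\mathrm{src}\,s_p\rangle\subseteq r,\tag{2}$$
$$s_0\langle a_1\rangle s_1\cdots\langle a_p\rangle s_p\subseteq s,\qquad r_0\langle a_1\rangle r_1\cdots\langle a_p\rangle r_p\subseteq r.\tag{3}$$
Condition (2) matches the skeleton into a second word. Condition (3) continues the sequence from that word, separately in each gap. Let
$$\Phi(\mathcal G)=\{(r,s):\mathcal K(\mathcal G,r,s)\text{ is viable}\}.$$
Let $\mathcal G_0$ be the set of all types, and $\mathcal G_{n+1}=\Phi(\mathcal G_n)$. Since $\Phi$ is monotone, this sequence decreases to a limit $\mathcal G_\infty$. The limit contains every set $\mathcal T$ with $\mathcal T\subseteq\Phi(\mathcal T)$.

A *witness* is a type $(r,s)$ with $r$ and $s$ faithful, $\mathrm{src}\,r\in h(L_1)$ and $\mathrm{src}\,s\in h(L_2)$. Theorem 1 is a consequence of two propositions.

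**Proposition 2.** *The languages $L_1$ and $L_2$ are not $\mathcal B\Sigma_1(\sigma)$-separable if and only if $\mathcal G_\infty$ contains a witness.*

**Proposition 3.** *The set $\mathcal G_\infty$ is computable.*

*Proof of Proposition 3.* An automaton with state set $\Pi^3$ can guess the types $(s_\ell,r_\ell)$ and compute the three products in (2) and (3). So $\mathcal K(\mathcal G,r,s)$ is effectively regular, and $\Phi$ is computable by Lemma 2. There are finitely many types, so the iteration terminates. ∎

The assumption that $\sigma$ is ordered cannot be dropped. The next statement is proved in Appendix B.

**Lemma 3.** *Separation by $\Sigma_1(\sigma)$ and by $\mathcal B\Sigma_1(\sigma)$ are undecidable when the input includes a regular signature $\sigma$ made of the letter predicates and one binary predicate.*

We turn to Proposition 2, starting with the "if" direction.

**Lemma 4.** *Let $(r,s)\in\mathcal G_n$. For every $k$, there are words $u_0,\dots,u_n$ with $h(u_0)=\mathrm{src}\,r$ and*
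$$u_0\xrightarrow{r}_ku_1\xrightarrow{s}_ku_2\xrightarrow{r}_k\cdots .$$

*Proof.* We argue by induction on $n$. For $n=0$, use that $h$ is onto.

Let $(r,s)\in\mathcal G_{n+1}$. Choose $u_0$ with all its skeletons of length at most $N(k)$ in $\mathcal K(\mathcal G_n,r,s)$. Let $X$ be a $k$-sample of $u_0$ of size at most $N(k)$. Its skeleton $(m_0,a_1,\dots,a_p,m_p)$ comes with types $(s_\ell,r_\ell)\in\mathcal G_n$ satisfying (2) and (3). By induction, for each $\ell$ there are words
$$v_{\ell,0}\xrightarrow{s_\ell}_kv_{\ell,1}\xrightarrow{r_\ell}_k\cdots v_{\ell,n},\qquad h(v_{\ell,0})=\mathrm{src}\,s_\ell.$$
Put $u_{i+1}=v_{0,i}a_1v_{1,i}\cdots a_pv_{p,i}$ for $0\le i\le n$.

By (2), the match sending $X$ to the displayed letters of $u_1$ has its profile contained in $r$. Hence $u_0\xrightarrow{r}_ku_1$ by Lemma 1(2). The other arrows follow from (3) and Lemma 1(1). ∎

If $\mathcal G_\infty$ contains a witness, Lemma 4 gives, for every $k$, arbitrarily long sequences $u_0\le_ku_1\le_k\cdots$ that alternate between $L_1$ and $L_2$. By (F2) and (F1), the languages are not separable.

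For the "only if" direction, we need sequences that can be cut into pieces. An *$(n,k)$-tower* consists of words $u_1,\dots,u_n$, a set $X_i$ of positions of each $u_i$, and, for $i<n$, a match $f_i$ from $u_i$ to $u_{i+1}$ with domain $X_i$ and image contained in $X_{i+1}$. We require that:

- $X_1$ is a $k$-sample of $u_1$;
- when $u_{i+1}$ is cut at $f_i(X_i)$, the set $X_{i+1}$ meets each factor in a $k$-sample of that factor.

For $i<j$, let $f_{i,j}$ be the composite match from $u_i$ to $u_j$, with domain $X_i$. The tower *has type* $(r,s)$ if, for all $i<j$,
$$\mathrm{prof}(f_{i,j})\subseteq r\ \text{ when $i$ is odd and $j$ is even},\qquad \mathrm{prof}(f_{i,j})\subseteq s\ \text{ when $i$ is even and $j$ is odd}.$$

By Lemma 1(3), the second requirement also holds when $u_{i+1}$ is cut at any subset of $f_i(X_i)$. This gives two operations on towers.

- *Extraction.* A subsequence of a tower, with the composite matches, is a tower.
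- *Cutting.* Let $Y\subseteq X_1$ carry the letters $a_1,\dots,a_p$. For $i\ge2$, cut $u_i$ at $f_{1,i}(Y)$, as $u_i^0a_1\cdots a_pu_i^p$. Matches are increasing, so $f_{i,j}$ restricts to a match $f^\ell_{i,j}$ from $u_i^\ell$ to $u_j^\ell$. For each $\ell$, the words $u_2^\ell,\dots,u_n^\ell$ form an $(n-1,k)$-tower. Moreover,
$$\mathrm{prof}(f_{i,j})=\mathrm{prof}(f^0_{i,j})\langle a_1\rangle\cdots\langle a_p\rangle\,\mathrm{prof}(f^p_{i,j}).\tag{4}$$

Let $\mathcal T$ be the set of types that have $(n,k)$-towers for all $n$ and $k$. There are finitely many types, and a tower remains a tower when $n$ or $k$ is decreased. So there is $n_0\ge4$ such that every type with an $(n_0,n_0)$-tower belongs to $\mathcal T$.

**Lemma 5.** *We have $\mathcal T\subseteq\Phi(\mathcal T)$, and hence $\mathcal T\subseteq\mathcal G_\infty$.*

*Proof.* Let $(r,s)\in\mathcal T$ and $k\ge n_0$. By Ramsey's theorem, choose $q$ such that every coloring of the pairs of $\{1,\dots,q\}$ with $|\Pi|^{2k+2}$ colors has a homogeneous set of size $n_0$. Take a $(2q+1,k)$-tower of type $(r,s)$. We show that every skeleton of $u_1$ of length at most $k$ belongs to $\mathcal K(\mathcal T,r,s)$.

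Such a skeleton $(m_0,a_1,\dots,a_p,m_p)$ is that of some $Y\subseteq X_1$. Cut the tower at $Y$, and color each pair $i<i'$ by
$$\big(\mathrm{prof}(f^\ell_{2i,\,2i'+1}),\ \mathrm{prof}(f^\ell_{2i+1,\,2i'})\big)_{0\le\ell\le p}.$$
Let $i_1<\dots<i_{n_0}$ be homogeneous, with color $(s_\ell,r_\ell)_\ell$. Consider the $n_0$ indices
$$e_1=2i_1,\quad e_2=2i_2+1,\quad e_3=2i_3,\quad e_4=2i_4+1,\quad\dots$$
For each $\ell$, the first three matches of the tower $u^\ell_{e_1},u^\ell_{e_2},\dots$ have profiles $s_\ell,r_\ell,s_\ell$. So $(s_\ell,r_\ell)$ is a type. By homogeneity, this tower has type $(s_\ell,r_\ell)$. Hence $(s_\ell,r_\ell)\in\mathcal T$.

Since $h(u^\ell_{e_1})=\mathrm{src}\,s_\ell$, the left side of (2) is the profile of the restriction of $f_{1,e_1}$ to $Y$. It is contained in $r$, because $e_1$ is even. By (4), the two products in (3) are the profiles of $f_{e_1,e_2}$ and $f_{e_2,e_3}$. By the parity of the indices, they are contained in $s$ and $r$ respectively. ∎

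The next lemma completes the proof of Proposition 2.

**Lemma 6.** *If $L_1$ and $L_2$ are not $\mathcal B\Sigma_1(\sigma)$-separable, then $\mathcal T$ contains a witness.*

*Proof.* Fix $n\ge3$. Put $K_1=N(n)$ and $K_{i+1}=K_i+(K_i+1)N(n)$. By (F1), there are $u\in L_1$ and $v\in L_2$ with $u\sim_{K_n}v$.

We build an $(n,n)$-tower on the words $u,v,u,v,\dots$, with $|X_i|\le K_i$. Let $X_1$ be an $n$-sample of $u$ of size at most $N(n)$. Given $X_i$, let $f_i$ be an embedding into the next word with domain $X_i$. Obtain $X_{i+1}$ by adding to $f_i(X_i)$ an $n$-sample, of size at most $N(n)$, of each factor that it delimits.

All the $f_{i,j}$ are embeddings. Let $r$ be the union of their profiles for $i$ odd and $j$ even, and $s$ the union for $i$ even and $j$ odd. Then $(r,s)$ is a witness, and the tower has type $(r,s)$. For $n\ge n_0$, this witness belongs to $\mathcal T$. ∎

## 5. An algorithm for separation with one quantifier alternation

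**Theorem 2.** *Given an ordered regular signature $\sigma$ and regular languages $L_1,L_2$, one can decide whether $L_1$ is $\Sigma_2(\sigma)$-separable from $L_2$.*

**Corollary 2.** *One can decide whether a regular language is definable in $\Sigma_2(\sigma)$, and whether it is in $\Delta_2(\sigma)$.*

A *value* is a nonempty set $E$ of profiles that is closed upward for inclusion, and whose elements have a common target, written $\mathrm{tgt}\,E$. The product of two values is the upward closure of their elementwise product. Values form a finite monoid, whose product is monotone for inclusion. Let $[a]$ be the upward closure of $\{\langle a\rangle\}$.

Let $\mathcal S$ be a submonoid of values, $E\in\mathcal S$ an idempotent, and $r$ a profile. We let $\mathcal K'(\mathcal S,E,r)$ be the set of skeletons $(m_0,a_1,\dots,a_p,m_p)$ for which there are $E_0,\dots,E_p\in\mathcal S$ such that
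$$E_0[a_1]E_1\cdots[a_p]E_p\supseteq E,\qquad \langle m_0,\mathrm{tgt}\,E_0\rangle\langle a_1\rangle\cdots\langle a_p\rangle\langle m_p,\mathrm{tgt}\,E_p\rangle\subseteq r.\tag{5}$$
Define
$$T_{\mathcal S}(E)=\{r:\mathcal K'(\mathcal S,E,r)\text{ is viable}\},\qquad E^\sharp=E\,(E\cup T_{\mathcal S}(E))\,E.$$
The set $T_{\mathcal S}(E)$ is closed upward, and (5) forces its elements to have target $\mathrm{tgt}\,E$. So $E^\sharp$ is a value with the same target as $E$, and
$$E\subseteq E^\sharp=EE^\sharp=E^\sharp E.\tag{6}$$

Let $\mathcal S_0$ be generated by the values $[a]$. Let $\mathcal S_{n+1}$ be generated by $\mathcal S_n$ and the values $E^\sharp$, for idempotents $E\in\mathcal S_n$, computed with respect to $\mathcal S_n$. This increasing sequence has a limit $\mathcal S_\infty$, which is closed under its own operation $\sharp$.

Call a profile *critical* if it is faithful, with target in $h(L_1)$ and source in $h(L_2)$. Theorem 2 follows from two propositions.

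**Proposition 4.** *The language $L_1$ is not $\Sigma_2(\sigma)$-separable from $L_2$ if and only if some value of $\mathcal S_\infty$ contains a critical profile.*

**Proposition 5.** *The monoid $\mathcal S_\infty$ is computable.*

*Proof of Proposition 5.* A finite automaton can guess the $E_\ell$ and check (5). So Lemma 2 computes each $\mathcal S_{n+1}$ from $\mathcal S_n$. ∎

To prove Proposition 4, we attach a set of profiles to each word. Cut $u$ at a set $X$, as $u_0a_1\cdots a_pu_p$. An *$r$-answer* to $X$ consists of words $v_\ell$ and profiles $r_\ell$ such that
$$v_\ell\xrightarrow{r_\ell}_ku_\ell\quad(0\le\ell\le p),\qquad r_0\langle a_1\rangle r_1\cdots\langle a_p\rangle r_p\subseteq r.$$
Let $\rho_k(u)$ be the set of profiles $r$ such that every set of at most $k$ positions has an $r$-answer. This set is closed upward, and its elements have target $h(u)$. By Lemma 1(1), answers can be concatenated. Hence
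$$\rho_k(a)\supseteq[a],\qquad\rho_k(uu')\supseteq\rho_k(u)\rho_k(u').\tag{7}$$

Proposition 4 is the combination of Lemmas 7, 8 and 10 below.

**Lemma 7.** *The language $L_1$ is not $\Sigma_2(\sigma)$-separable from $L_2$ if and only if, for every $k$, some $\rho_k(u)$ contains a critical profile.*

*Proof.* Let $\psi$ be a $\Sigma_2(\sigma)$ sentence that holds on $L_1$ and has $k$ quantifiers in total. Suppose that $r\in\rho_k(u)$ is critical, so that $u\in L_1$. Let $X$ consist of existential witnesses for the constituents of $\psi$ that hold in $u$. An $r$-answer to $X$ gives a word $v=v_0a_1\cdots a_pv_p$, which lies in $L_2$. Any $k$ positions of $v$, together with the displayed letters, embed into $u$ with the displayed letters sent to $X$. So $v$ satisfies $\psi$, and $\psi$ does not separate.

Conversely, suppose that for some $k$, no $\rho_k(u)$ contains a critical profile. Let $u\in L_1$ and $m\in h(L_2)$. Let $r^m$ consist of $(m,h(u))$ and all faithful links of length between $1$ and $d$. If $r^m$ is faithful, it is critical, so some set $X_m$ of at most $k$ positions has no $r^m$-answer. Otherwise put $X_m=\varnothing$. Let $X=\bigcup_mX_m$.

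Let $\psi_u$ state that there are positions $\bar x$, one for each element of $X$, with the following property: any set of at most $(k+1)N(k)$ positions, together with $\bar x$, embeds into $u$ with $\bar x$ sent to $X$. This is a $\Sigma_2(\sigma)$ sentence, and it holds in $u$. Up to equivalence, there are finitely many such sentences.

Suppose that $v\in L_2$ satisfies $\psi_u$, and let $m=h(v)$. Cut $v$ at the positions corresponding to $X_m$, and add a $k$-sample of each factor. The resulting set embeds into $u$. So $r^m$ is faithful, and by Lemma 1(2) the factors of $v$ form an $r^m$-answer to $X_m$. This is a contradiction. Hence the disjunction of the $\psi_u$ separates $L_1$ from $L_2$. ∎

**Lemma 8.** *For every $E\in\mathcal S_\infty$ and every $k$, there is a word $u$ with $\rho_k(u)\supseteq E$.*

*Proof.* The property holds for the unit. By (7), it holds for the values $[a]$ and is preserved by products. Assume it for $\mathcal S_n$, let $E\in\mathcal S_n$ be idempotent, and fix $k$.

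Let $r\in T_{\mathcal S_n}(E)$. Choose a word $y_r$ having a $k$-sample whose skeleton is in $\mathcal K'(\mathcal S_n,E,r)$. Let $E_0,\dots,E_p$ be as in (5), and choose words $z_\ell$ with $\rho_k(z_\ell)\supseteq E_\ell$. Put $b_r=z_0a_1\cdots a_pz_p$. By (5), (7) and Lemma 1(2),
$$\rho_k(b_r)\supseteq E\qquad\text{and}\qquad y_r\xrightarrow{r}_kb_r.$$

Choose $z$ with $\rho_k(z)\supseteq E$. Let $b$ be the concatenation of all the $b_r$, and put $u=(zb)^{k+1}z$. Then $\rho_k(u)\supseteq E$.

Let $s,s'\in E$ and $r\in T_{\mathcal S_n}(E)$. A set $X$ of at most $k$ positions avoids some copy of $b_r$. Write $u=u'b_ru''$ accordingly. Both $\rho_k(u')$ and $\rho_k(u'')$ contain $E$. Concatenating an $s$-answer in $u'$, the word $y_r$ and an $s'$-answer in $u''$ gives an $srs'$-answer to $X$. Hence $\rho_k(u)\supseteq E^\sharp$. ∎

From now on, $\sharp$ and $T$ refer to $\mathcal S_\infty$. Choose $\theta\ge2$ such that, for every idempotent $E\in\mathcal S_\infty$ and every profile $r\notin T(E)$, every word has a skeleton of length at most $\theta$ outside $\mathcal K'(\mathcal S_\infty,E,r)$. This is possible because there are finitely many pairs $(E,r)$.

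A *$\sharp$-tree* for a nonempty word is a factorization tree whose nodes have values, as follows.

- A leaf $a$ has value $[a]$.
- A *small* node has between $2$ and $\theta$ children. Its value is the product of their values.
- A *large* node has more than $\theta$ children, all with the same idempotent value $E$. Its value is $E^\sharp$.

The target of the value of a node is the image under $h$ of the factor below it. The following variant of the factorization forest theorem is of the kind used in [18, 2]. We prove it in Appendix A.

**Lemma 9.** *There is $H$ such that every nonempty word has a $\sharp$-tree of height at most $H$.*

**Lemma 10.** *There is $k$ such that every $\rho_k(u)$ is contained in a value of $\mathcal S_\infty$.*

*Proof.* We first record a property of $\sharp$-trees.

*Claim.* Let $w$ have a $\sharp$-tree of value $F$. Cut $w$ at a set of at most $\theta$ positions, as $w_0a_1\cdots a_pw_p$. Then there are $E_\ell\in\mathcal S_\infty$ with $\mathrm{tgt}\,E_\ell=h(w_\ell)$ and $E_0[a_1]\cdots[a_p]E_p\supseteq F$.

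We argue by induction on the tree. Leaves are immediate. At a small node, concatenate the decompositions of the children. At a large node whose children have value $E$, some child contains none of the chosen positions. Use the value $E^\sharp$ for that child, and the induction hypothesis for the others. By (6), the product contains $E^\sharp$. This proves the claim.

Now let $k=\max(\theta,\theta^H)$. If $v\xrightarrow{r}_k\varepsilon$, then $v$ is empty and $r\supseteq\langle1,1\rangle$. In particular, $\rho_k(\varepsilon)$ is contained in the unit value.

Let $u$ be nonempty, with a $\sharp$-tree of height at most $H$ and value $F$. Explore the tree from the root. Enter all children of a small node, but only the first and last children of a large node. Let $X$ be the set of leaves reached, so that $|X|\le k$. The first and last leaves of every explored node are in $X$. Therefore, when $u$ is cut at $X$, each factor $u_\ell$ is either empty or the *middle* of an explored large node, that is, the concatenation of its children other than the first and last.

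Let $r\in\rho_k(u)$, and take an $r$-answer $(v_\ell,r_\ell)_\ell$ to $X$. If $u_\ell$ is empty, then $r_\ell\supseteq\langle1,1\rangle$.

Suppose that $u_\ell$ is the middle of a node whose children have value $E$. Any set of at most $\theta$ positions of $v_\ell$ has a match into $u_\ell$ with profile contained in $r_\ell$. Apply the claim to the image of this match, in each child making up $u_\ell$. Since $E$ is idempotent, we obtain values satisfying (5). So all skeletons of $v_\ell$ of length at most $\theta$ are in $\mathcal K'(\mathcal S_\infty,E,r_\ell)$. By the choice of $\theta$, we get $r_\ell\in T(E)$.

By induction on the explored nodes, the part of the product $r_0\langle a_1\rangle\cdots\langle a_p\rangle r_p$ that lies within a node belongs to the value of that node. At a large node, this uses $E\,T(E)\,E\subseteq E^\sharp$. At the root, we obtain $r\in F$. ∎

## 6. Traces with their partial order

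Let $D\subseteq A\times A$ be reflexive and symmetric. The *causal order* $\prec$ on the positions of a word is the transitive closure of the relation "$x<y$ and the letters at $x$ and $y$ are related by $D$". It is a regular predicate.

The *trace* of a word is the labeled poset so obtained, up to isomorphism. The words with a given trace are its *linearizations*, and they correspond to the linear extensions of $\prec$. Traces form a monoid under concatenation. A trace language is *recognizable* if its set of linearizations is regular. We write $\Sigma_1[\prec]$, and so on, for the fragments over traces that use only $\prec$ and the letters.

These fragments differ from their counterparts on words. Let $A=\{a,b,c\}$, where only $a$ and $c$ are independent. The universal sentence "every $a$ is comparable with every $c$" holds on $(abcb)^n$ and fails on $(abcb)^n\,ac\,(abcb)^n$, for every $n$. Its set of linearizations is therefore neither piecewise testable nor $\Sigma_2(<)$-definable [9].

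**Theorem 3.** *Given $(A,D)$, the following are decidable for recognizable trace languages:*

1. *separation, and hence definability, in $\Sigma_1[\prec]$ and in $\mathcal B\Sigma_1[\prec]$;*
2. *definability in $\Sigma_2[\prec]$ and in $\Delta_2[\prec]$.*

The first item follows from Proposition 1, Theorem 1 and the next statement.

**Proposition 6.** *Let $\tau$ be a regular signature that contains $\prec$ and whose predicates depend only on the trace. Two recognizable trace languages are $\Sigma_1(\tau)$-separable if and only if their sets of linearizations are $\Sigma_1(\tau\cup\{<\})$-separable. The same holds for $\mathcal B\Sigma_1$.*

*Proof.* A separator for the traces also separates their linearizations. For the converse, let $\le_k$ and $N(k)$ refer to the signature $\tau\cup\{<\}$.

Suppose that every $\tau$-substructure of a trace $t$ of size at most $N(k)$ embeds into a trace $t'$. Let $u$ be any linearization of $t$. Embed a $k$-sample of $u$, of size at most $N(k)$, into $t'$. The order of $u$ transfers to a linear extension of $\prec$ on the image. A linear extension of an induced subposet always extends to the whole poset. So $t'$ has a linearization $v$ for which the embedding is increasing. By Lemma 1(2), $u\le_kv$. With (F1), this proves the statement for $\Sigma_1$.

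If the trace languages are not $\mathcal B\Sigma_1(\tau)$-separable, we can choose $t$ in the first and $t'$ in the second with the same substructures of size at most $N(k)$. Repeating the previous step gives an infinite sequence $u_0\le_ku_1\le_k\cdots$ of linearizations, alternately of $t$ and of $t'$. We conclude by (F2) and (F1). ∎

For the second item, let $\tau$ consist of $\prec$, the letters, and the following predicates for all $a,b\in A$:

- "$x\preceq y$ for some $a$-position $y$";
- "$y\preceq x$ for some $a$-position $y$";
- the nullary predicate "some $a$-position is $\preceq$ some $b$-position".

Write $\sqsubseteq_k$ for the preorder $\le_k$ on traces in this signature.

In a product $tt'$, a position $x$ of $t$ precedes a position $x'$ of $t'$ exactly when there is $(a,b)\in D$ such that $x$ is below or equal to an $a$-position of $t$, and $x'$ is above or equal to a $b$-position of $t'$. In the same way, the additional predicates of $tt'$ are determined by those of $t$ and $t'$. So the concatenation of two $\tau$-embeddings is a $\tau$-embedding.

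Let $L$ be recognized by a morphism $\alpha$ from the trace monoid onto a finite monoid $S$. For $m,m'\in S$, write $m\le_Lm'$ if $pmq\in\alpha(L)$ implies $pm'q\in\alpha(L)$ for all $p,q\in S$. This preorder is compatible with the product.

Call $(m,e)\in S^2$ *related* if, for every $k$, there are traces $y\sqsubseteq_kx$ with $\alpha(y)=m$ and $\alpha(x)=e$. By (F1) and Propositions 1 and 6, the related pairs are computable. The following statement, applied to $L$ and to its complement, therefore completes the proof of Theorem 3.

**Proposition 7.** *The language $L$ is $\Sigma_2[\prec]$-definable if and only if $e\le_Leme$ for every related pair $(m,e)$ with $e$ idempotent.*

*Proof.* Suppose that $L$ is defined by a $\Sigma_2[\prec]$ sentence with $k$ quantifiers. Let $(m,e)$ be related, with $e$ idempotent, and choose $y\sqsubseteq_kx$ with images $m$ and $e$. Let $t,t'$ be traces with $\alpha(t)\,e\,\alpha(t')\in\alpha(L)$. Then $tx^{k+3}t'\in L$.

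Some copy of $x$, other than the first and the last, contains no existential witness. Replace it by $y$. Any $k$ positions of the new trace, together with the witnesses, embed into the old trace by a map that is the identity outside $y$. So the new trace is in $L$. This shows $e\le_Leme$.

Conversely, assume the inequalities. Choose $k$ such that $y\sqsubseteq_kx$ implies that $(\alpha(y),\alpha(x))$ is related. Put ${\downarrow}x=\{y:y\sqsubseteq_kx\}$. There are finitely many such sets, and each is defined by a universal $\tau$-sentence. A *monomial* is a finite product of sets of the form $\{a\}$ or ${\downarrow}x$.

Take a Ramseyan tree of height at most $3|S|$ for a nonempty word, with respect to $\alpha$. To the factor $w$ below each node we attach a monomial $K_w$, as follows.

- At a leaf $a$, take $\{a\}$.
- At a node with two children, take the product of their monomials.
- At a node with children $w_1,\dots,w_n$, where $n\ge3$, take $K_{w_1}\cdot{\downarrow}(w_2\cdots w_{n-1})\cdot K_{w_n}$.

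By induction, $K_w$ contains the trace of $w$, and every $t\in K_w$ satisfies $\alpha(w)\le_L\alpha(t)$. The third case uses $e\le_Leme$. The number of factors of these monomials is bounded. So $L$ is a finite union of monomials, possibly together with the empty trace.

It remains to define a monomial $K_1\cdots K_n$ in $\Sigma_2[\prec]$. We guess a factorization $t_1\cdots t_n$ by choosing the letters that occur in each $t_i$, and quantifying existentially over their first and last occurrences in $t_i$. Positions with the same letter form a chain, so membership in $t_i$ is quantifier-free in these parameters. A universal formula states that the parts partition the trace, and that no position of a later part precedes a position of an earlier one.

The causal order of $t_i$ is then the induced order, and the other $\tau$-predicates of $t_i$ are quantifier-free in the parameters. Hence $t_i\in K_i$ is expressed by a universal formula. ∎

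## Appendix A. Proof of Lemma 9

Write $\mathcal S=\mathcal S_\infty$. The *rank* of a value $F\in\mathcal S$ is $|\mathcal SF\mathcal S|$. The rank of a product is at most the rank of each factor.

If $E^\sharp\neq E$, then $E^\sharp$ has smaller rank than $E$. Indeed, $E^\sharp=EE^\sharp E$. If the ranks were equal, $E^\sharp$ would lie in the maximal subgroup of $\mathcal S$ at $E$, so $(E^\sharp)^n=E$ for some $n\ge1$. By (6), we would get $E^\sharp=E^\sharp E^{n-1}\subseteq(E^\sharp)^n=E$.

Consider a sequence of $\sharp$-trees whose values have rank at most $j$. We regroup it into consecutive $\sharp$-trees, adding at most $6|\mathcal S|+2$ to the heights, so that all the new trees, except possibly the last, have rank less than $j$.

Take a Ramseyan tree of height at most $3|\mathcal S|$ for the sequence of values. Call a node *unstable* if it has more than $\theta$ children and their common value $E$ satisfies $E^\sharp\ne E$. If no node is unstable, this tree makes the whole sequence into one $\sharp$-tree, which is our last tree.

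Otherwise, consider the first unstable node in postorder. Its subtree is a $\sharp$-tree of value $E^\sharp$, of rank less than $j$. The left siblings of this node, and of each of its ancestors, contain no unstable node. They are therefore $\sharp$-trees with the same values as in the Ramseyan tree. When there are several left siblings at one level, they have a common idempotent value, so they can be placed under one new node, small or large.

The prefix of the sequence that ends with the unstable node is now covered by at most $3|\mathcal S|+1$ trees. Join them by binary nodes. The resulting tree has rank less than $j$, and its height is within the stated bound. Repeat the procedure on the rest of the sequence.

To prove the lemma, start from the leaves, with $j=|\mathcal S|$. Apply the regrouping, set the last tree aside, and continue with the other trees and $j-1$. After at most $|\mathcal S|$ rounds, only the trees set aside remain. Joining them by binary nodes gives a $\sharp$-tree whose height is bounded in terms of $|\mathcal S|$. ∎

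## Appendix B. Proof of Lemma 3

Given nonerasing morphisms $g_1,g_2:B^*\to C^*$, it is undecidable whether some infinite word has the same image under both [15]. We reduce from this problem, taking $B$ and $C$ disjoint.

The alphabet has two tracks, $B\cup\{\triangleright,\triangleleft\}$ and $C\cup\{\vdash,\#\}$. The binary predicate says that $y$ is the next position after $x$ on the same track. For $i=1,2$, let $L_i$ be the regular language of all words
$$\triangleright\ \vdash\ b_1\,g_i(b_1)\cdots b_n\,g_i(b_n)\ \triangleleft\ \#\ z,\qquad n\ge1,\quad b_1,\dots,b_n\in B,\quad z\in(C\cup\{\#\})^*.$$
With $w=b_1\cdots b_n$, the first track reads $\triangleright w\triangleleft$, and the second reads ${\vdash}\,g_i(w)\#z$.

Suppose that there is no infinite solution. By König's lemma, there is $n\ge1$ such that, for every $w$ of length $n$, neither of $g_1(w)$ and $g_2(w)$ is a prefix of the other. Also, $g_1(w)\ne g_2(w)$ for every nonempty $w$. Consider the disjunction of the following statements:

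- for $|w|=n$: the tracks begin with $\triangleright w$ and with ${\vdash}\,g_1(w)$;
- for $1\le|w|<n$: the tracks begin with $\triangleright w\triangleleft$ and with ${\vdash}\,g_1(w)\#$.

This is a $\Sigma_1(\sigma)$ sentence, and it separates $L_1$ from $L_2$.

Suppose that there is an infinite solution. Given $k$, let $w$ be its prefix of length $k$. Then $g_1(w)$ and $g_2(w)$ have the same first $k$ letters. Let $z$ contain $k$ pairwise disjoint, nonadjacent occurrences of every word of $(C\cup\{\#\})^k$. Let $u_i\in L_i$ be the word determined by $w$ and $z$.

A substructure of $u_1$ of size at most $k$ is a disjoint union of paths. Its paths on the first track, and its path starting with $\vdash$ if there is one, occur at the same places of the tracks of $u_2$. Its other paths can be placed, pairwise nonadjacent, inside $z$. The argument is symmetric, so $u_1\sim_ku_2$. Hence the languages are not $\mathcal B\Sigma_1(\sigma)$-separable, and therefore not $\Sigma_1(\sigma)$-separable. ∎
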